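# Lie affgebroids and aff-Jacobi brackets: a proof by first jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowska, Grabowski and Urbański showed that Lie affgebroid structures on a special affine bundle correspond to linear aff-Poisson brackets on its vector dual and to affine aff-Jacobi brackets on its special dual. We give a short, self-contained proof. It rests on one observation: a first-order bracket sees only 1-jets, and every 1-jet is the jet of an affine section. We also show that the aff-Jacobi correspondence, as printed, is not surjective in rank one, and we determine its image.

## 1. Known results and what is new

The theorem in question is the main result of [1], Theorem 23 there. The later accounts [4, Theorem 4.2] and [5, §2] refer to [1] for its proof, and I know of no other proof. That proof has four stages.

1. It imports the aff-Poisson correspondence from [2, Theorem 19].
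2. It converts the aff-Poisson bracket into an invariant Poisson tensor on the total space of the vector dual [1, Theorem 22(1)].
3. It converts this tensor into a Jacobi structure on a hypersurface, using [3]. The result of [3] in turn uses the correspondence between Lie algebroids and linear Poisson structures [7] and the reduction of homogeneous Poisson structures to Jacobi structures [8].
4. It checks two Lie-derivative identities and descends to an aff-Jacobi bracket [1, Theorem 22(2)].

The proof below uses none of these results. It defines the aff-Jacobi bracket directly by

$$\{\sigma,\tau\}(p)=[a,b](p),$$

where $a,b$ are affine sections tangent to $\sigma,\tau$ at $p$. Uniqueness, the Jacobi identity and the aff-Poisson criterion are all read off from this formula. The aff-Poisson correspondence, which was the input of the earlier proof, then follows by applying the result to $A\times\mathbb R$. The tools are Taylor polynomials of degree one, the Leibniz rule, and the fact that first-order scalar differential operators are closed under commutators.

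One assertion in [1] needs correcting. In rank one, not every affine aff-Jacobi bracket comes from a Lie affgebroid (see §6). We determine which ones do, and prove all the other assertions as stated.

**Credit for ingredients.** That an affine Jacobi bracket is determined by its values on affine functions is noted in [3]. Testing the Jacobi identity on generators is standard in Poisson geometry. Our recovery of the anchor in §4 adapts [3, Lemma 3.2] and [6, Theorem 3], and analogous low-rank exceptions appear in both papers. The argument that the anchor preserves brackets goes back to Herz and to Kosmann-Schwarzbach and Magri (see [6]). The identification $(A\times\mathbb R)^\#=A^\dagger$ is from [1]. Everything we use is proved below.

## 2. Definitions and statement

### Brackets

Let $S$ be a real affine space modelled on $W$, and let $[\cdot,\cdot]:S\times S\to W$ be bi-affine and skew-symmetric. We use the same symbol for its linear parts. Thus, for $a,b\in S$ and $X,Y\in W$,

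$$[a,Y]=[a,b+Y]-[a,b],\qquad [X,Y]=[a+X,Y]-[a,Y].$$

The bracket is an *affine Lie bracket* if its Jacobiator

$$J(a,b,c)=[a,[b,c]]+[b,[c,a]]+[c,[a,b]]$$

vanishes. Whether or not it vanishes, we have

$$J(a,b,c+X)-J(a,b,c)=[a,[b,X]]-[b,[a,X]]-[[a,b],X].\tag{1}$$

Let $A\to M$ be an affine bundle modelled on a vector bundle $V$. A *Lie affgebroid bracket* is an affine Lie bracket on $\Gamma(A)$ for which there is an affine bundle morphism $\rho:A\to TM$, the *anchor*, satisfying

$$[a,fX]=f[a,X]+(\rho(a)f)\,X\tag{2}$$

for $a\in\Gamma(A)$, $X\in\Gamma(V)$ and $f\in C^\infty(M)$. We write $\rho$ also for the linear part of the anchor.

An *AV-bundle* $Z\to N$ is an affine bundle modelled on $N\times\mathbb R$. An affine Lie bracket $\{\cdot,\cdot\}$ on $\Gamma(Z)$ is *aff-Jacobi* if, for each $\sigma\in\Gamma(Z)$, the map $F\mapsto\{\sigma,F\}$ is a first-order operator on $C^\infty(N)$, that is, a vector field plus a function. It is *aff-Poisson* if these operators are vector fields, that is, if in addition $\{\sigma,1\}=0$ for all $\sigma$.

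### The two dual bundles

From now on $(A,v)$ is a *special affine bundle* of rank $n\ge1$, meaning that $v\in\Gamma(V)$ vanishes nowhere. Let $A^\dagger$ be the bundle of affine functions on the fibres of $A$. Let $A^\#\subset A^\dagger$ consist of those whose linear part is $1$ on $v$. Taking linear parts gives two AV-bundles,

$$Z^\dagger:\ A^\dagger\to N^\dagger=V^*,\qquad\quad Z^\#:\ A^\#\to N^\#=\{p\in V^*:p(v)=1\}.$$

These are $\mathsf{AV}(\mathbf A^\dagger)$ and $\mathsf{AV}(\mathbf A^\#)$ in [1]. As there, $t\in\mathbb R$ acts by subtracting the constant function $t$.

Let $Z\to N$ be either bundle. For $a\in\Gamma(A)$, $X\in\Gamma(V)$ and $p\in N$ over $m\in M$, put

$$\sigma_a(p)=\big(x\mapsto p(x-a_m)\big),\qquad \iota_X(p)=p(X_m).$$

Then $\sigma_a\in\Gamma(Z)$ and $\sigma_{a+X}=\sigma_a+\iota_X$.

The map $X\mapsto\iota_X$ is a bijection onto the fibrewise linear functions on $N^\dagger$, respectively the fibrewise affine functions on $N^\#$. Hence $a\mapsto\sigma_a$ is a bijection onto the linear sections of $Z^\dagger$, respectively the affine sections of $Z^\#$. We write $a$ for $\sigma_a$ and $X$ for $\iota_X$, so that

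$$\Gamma(A)\subset\Gamma(Z),\qquad \Gamma(V)\subset C^\infty(N).$$

We also regard functions on $M$ as functions on $N$. On $N^\#$ we have $v=1$, so there $C^\infty(M)\subset\Gamma(V)$.

A bracket on $Z^\dagger$ is called *linear*, and a bracket on $Z^\#$ *affine*, if it maps $\Gamma(A)\times\Gamma(A)$ into $\Gamma(V)$. The correspondence of [1] is given by $\{\sigma_a,\sigma_b\}=\iota_{[a,b]}$. In our notation this says that $\{\cdot,\cdot\}$ *extends* $[\cdot,\cdot]$.

Finally, $A$ is an affine hyperplane subbundle of $\widehat A=(A^\dagger)^*$ and spans it. The *Lie algebroid hull* of a Lie affgebroid is the Lie algebroid on $\widehat A$ whose bracket extends the given one. It enters only through the wording of (c) below, and its construction is recalled in §6.

**Theorem.** *Let $(A,v)$ be a special affine bundle of rank $n$.*

**(a)** *Every Lie affgebroid bracket on $A$ extends uniquely to an aff-Poisson bracket on $Z^\dagger$. The brackets so obtained are exactly the linear aff-Poisson brackets.*

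**(b)** *Every Lie affgebroid bracket on $A$ extends uniquely to an aff-Jacobi bracket on $Z^\#$. For $n\ge2$, the brackets so obtained are exactly the affine aff-Jacobi brackets. For $n=1$, they are exactly the aff-Jacobi brackets for which*

$$\Lambda(f,g):=\{f,g\}-f\{1,g\}-g\{f,1\}$$

*vanishes for all $f,g\in C^\infty(M)$.*

**(c)** *The extension in (b) is aff-Poisson if and only if $[a,v]=0$ for all $a\in\Gamma(A)$. This holds if and only if $v$ is central in the Lie algebroid hull.*

## 3. Extending a Lie affgebroid bracket to $Z^\#$

Fix a Lie affgebroid bracket on $A$, and let $\pi:N^\#\to M$ be the projection.

**Lemma.** *Let $p\in N^\#$.*

(i) *Every section of $Z^\#$ has the same 1-jet at $p$ as some element of $\Gamma(A)$.*

(ii) *If the function $X\in\Gamma(V)$ has zero 1-jet at $p$, then $[a,X](p)=0$ for all $a\in\Gamma(A)$.*

*Proof.* Let $m=\pi(p)$.

(i) Choose functions on $M$ that are coordinates near $m$, and sections of $V$ that complete $v$ to a frame near $m$. Together they give elements $u_1,\dots,u_r$ of $\Gamma(V)$ that are coordinates on $N^\#$ near $p$. Fix $a_0\in\Gamma(A)$ and write the given section as $\sigma=a_0+F$. For each $q$ near $p$, the Taylor polynomial

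$$T_q\sigma=a_0+F(q)+\sum_i\frac{\partial F}{\partial u_i}(q)\,\big(u_i-u_i(q)\big)\tag{3}$$

lies in $\Gamma(A)$ and has the same 1-jet at $q$ as $\sigma$.

(ii) On the fibre over $m$, the function $X$ is affine with zero 1-jet at $p$, so it is zero. Thus $X_m=0$. Using a local frame and a bump function, we can write $X=\sum f_iX_i$ with $X_i\in\Gamma(V)$, $f_i\in C^\infty(M)$ and $f_i(m)=0$. Put

$$\theta=\sum X_i(p)\,d_mf_i\in T_m^*M.$$

Then $\pi^*\theta=d_pX=0$, so $\theta=0$. By (2), $[a,X](p)=\theta(\rho(a)_m)=0$. ∎

For $\sigma,\tau\in\Gamma(Z^\#)$ and $p\in N^\#$, choose $a,b\in\Gamma(A)$ with the same 1-jets at $p$ as $\sigma,\tau$, and define

$$\{\sigma,\tau\}(p)=[a,b](p).\tag{4}$$

Such $a,b$ exist by (i). The value does not depend on their choice, by (ii) and skew-symmetry.

**Uniqueness.** The value at $p$ of any aff-Jacobi bracket depends only on the 1-jets of its arguments at $p$. So (4) is the only possible aff-Jacobi extension.

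**Smoothness and order.** Formula (4) is skew-symmetric and extends $[\cdot,\cdot]$. For $q$ near $p$ it reads

$$\{\sigma,\tau\}(q)=[T_q\sigma,T_q\tau](q),$$

so it is bi-affine. Substitute (3) and expand over $\mathbb R$. The result is a combination of finitely many fixed smooth functions, namely the brackets among $a_0,1,u_1,\dots,u_r$, with coefficients smooth in $q$. So $\{\sigma,\tau\}$ is smooth. The value $\{\sigma,F\}(q)$ depends on $F$ only through its 1-jet at $q$, so $\{\sigma,\cdot\}$ is a first-order operator. Hence so is $\{G,\cdot\}=\{\sigma+G,\cdot\}-\{\sigma,\cdot\}$ for every function $G$.

**Jacobi identity.** By (1), the linear part of the Jacobiator $J(\sigma,\tau,\cdot)$ is the commutator of $\{\sigma,\cdot\}$ and $\{\tau,\cdot\}$, minus $\{\{\sigma,\tau\},\cdot\}$. This is a first-order operator. So $J(\sigma,\tau,\omega)(p)$ depends on $\omega$ only through its 1-jet at $p$. By cyclic symmetry the same holds for $\sigma$ and $\tau$. By (i) we may therefore replace the three arguments, one at a time, by elements of $\Gamma(A)$. On these, $J$ is the Jacobiator of $[\cdot,\cdot]$, which is zero.

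This proves the first sentence of (b).

**Proof of (c).** Since $v=1$ on $N^\#$, formula (4) gives $\{\sigma,1\}(p)=[a,v](p)$. This proves the first equivalence.

If $v$ is central in the hull, then $[a,v]=0$ for all $a$. Conversely, suppose that $[a,v]=0$ for all $a$. Subtracting gives $[X,v]=0$ for all $X\in\Gamma(V)$. Hence $0=[v,fv]=(\rho(v)f)\,v$ for all $f$, and so $\rho(v)=0$. The operator $[v,\cdot]$ on $\Gamma(\widehat A)$ is therefore $C^\infty(M)$-linear. It vanishes on $\Gamma(A)$, and $A$ spans $\widehat A$, so it is zero. ∎

## 4. Recovering the anchor

Let $Z\to N$ be either dual bundle, with an aff-Jacobi bracket that maps $\Gamma(A)\times\Gamma(A)$ into $\Gamma(V)$. Its restriction is an affine Lie bracket on $\Gamma(A)$, so only the anchor is in question. We use twice the identity

$$P(fX)-fP(X)=\big(P(f)-fP(1)\big)X,\tag{5}$$

valid for every first-order operator $P$ on $N$.

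First take $P=\{a,\cdot\}$ and $f\in C^\infty(M)$. By (5), multiplication by $h=\{a,f\}-f\{a,1\}$ preserves $\Gamma(V)$. This forces $h$ to be constant on fibres:

- On $N^\#$, the function $h=h\cdot1$ is fibrewise affine, and then so is $h\cdot h$. An affine function with affine square is constant.
- On $N^\dagger$, linearity of all the functions $hX$ gives $h(tp)=h(p)$ for $t>0$. Now let $t\to0$.

Thus

$$\rho(a)f=\{a,f\}-f\{a,1\}\tag{6}$$

defines a vector field $\rho(a)$ on $M$. By (5) it is the unique one satisfying (2), and it depends affinely on $a$. The map $\rho$ comes from an affine bundle morphism exactly when its linear part is $C^\infty(M)$-linear.

Next fix $g\in C^\infty(M)$ and take $P(F)=\{F,g\}-g\{F,1\}$, so that $P(X)=\rho(X)g$. Now (5) reads

$$\rho(fX)g-f\rho(X)g=\Lambda(f,g)\,X.\tag{7}$$

If $n=1$ and $N=N^\#$, then $N=M$ and every bracket is affine. In this case (7) says that $\rho$ comes from a bundle morphism exactly when $\Lambda=0$, as asserted in (b).

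In the other cases $\Lambda$ vanishes automatically. Put $k=\Lambda(f,g)$. The left side of (7) is constant on fibres for every $X$. Hence

$$k(p)\,p=k(q)\,q\quad\text{in }V_m^*$$

for all $p,q\in N$ over the same point $m$.

- On $N^\#$ with $n\ge2$, take $q\ne p$. Then $p,q$ are linearly independent, so $k(p)=0$.
- On $N^\dagger$, take $q=0$. Then $k=0$ off the zero section, and everywhere by continuity.

So in these cases the restriction is a Lie affgebroid bracket. This completes (b). It also shows that every linear aff-Poisson bracket on $Z^\dagger$ extends a Lie affgebroid bracket. ∎

## 5. Proof of (a)

It remains to show that a Lie affgebroid bracket on $A$ has exactly one aff-Poisson extension to $Z^\dagger$.

Let $A'=A\times\mathbb R$, with distinguished section $(0,1)$. The elements of $(A')^\#$ are the functions $(x,t)\mapsto\varphi(x)+t$ with $\varphi\in A^\dagger$. So the bundle $Z^\#$ of $A'$ is the bundle $Z^\dagger$ of $A$. The section $(a,f)$ of $A'$ becomes the section $a+f$ of $Z^\dagger$.

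By (6) and the vanishing of $\Lambda$, any aff-Poisson extension satisfies $\{a,g\}=\rho(a)g$ and $\{f,g\}=0$ for $f,g\in C^\infty(M)$. Its restriction to $\Gamma(A')$ must therefore be

$$[a+f,\,b+g]'=[a,b]+\rho(a)g-\rho(b)f.\tag{8}$$

We check that (8) is a Lie affgebroid bracket on $A'$. Its linear part is

$$[a+f,\,X+g]'=[a,X]+\rho(a)g-\rho(X)f.$$

This satisfies (2) with anchor $a+f\mapsto\rho(a)$, and it gives $[a+f,1]'=0$. The Jacobiator at $(a+f,\,b+g,\,c+h)$ is

$$K(a,b)h+K(b,c)f+K(c,a)g,\qquad\text{where } K(a,b)=[\rho(a),\rho(b)]-\rho([a,b]).$$

Let $R(X)$ be the right side of (1) for the bracket on $A$. It is identically zero, and (2) gives

$$0=R(hv)-hR(v)=(K(a,b)h)\,v.$$

So $K=0$, and the Jacobi identity holds.

By §3 applied to $A'$, the bracket (8) has exactly one aff-Jacobi extension. This extension is aff-Poisson because $[a+f,1]'=0$. The theorem is proved. ∎

## 6. Two remarks

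**The rank-one condition cannot be omitted.** Let $M=\mathbb R^2$, $A=M\times\mathbb R$ and $v=1$. Then $\Gamma(Z^\#)=\Gamma(A)=C^\infty(\mathbb R^2)$, and

$$\{F,G\}=F_xG_y-F_yG_x$$

is an affine aff-Jacobi bracket. Rule (2) forces $\rho(F)=F_x\partial_y-F_y\partial_x$. The sections $0$ and $x$ agree at the origin, but $\rho(0)=0$ and $\rho(x)=\partial_y$ do not. So $\rho$ is not a bundle morphism, and the surjectivity in [1, Theorem 23(2)] fails for $n=1$.

One could instead weaken the definition and ask only that (2) hold with some vector field $\rho(a)$ for each section $a$, in the spirit of [6]. The construction of the extension in §3 uses nothing more. With that definition, §3 and the first half of §4 give the bijection with affine aff-Jacobi brackets in every rank.

**The hull.** The existence of the hull [2, Theorem 11] is presupposed by the wording of (c). For completeness, here is a construction. Extend $\rho$ linearly to $\widehat A$ and fix $a_0\in\Gamma(A)$. For sections $u=fa_0+X$ and $w=ga_0+Y$ of $\widehat A$, the Leibniz rule forces

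$$[u,w]=\big(\rho(u)g-\rho(w)f\big)a_0+f[a_0,Y]-g[a_0,X]+[X,Y].$$

This bracket is skew-symmetric, obeys the Leibniz rule, and extends the given one. The expression $K(u,w)$ of §5 is $C^\infty(M)$-bilinear and vanishes on $\Gamma(A)$, so it is zero. The Jacobiator is then $C^\infty(M)$-trilinear and vanishes on $\Gamma(A)$, so it is zero too.
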